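\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}[1]{\boldsymbol{1}_{\{#1\}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\md}{mid}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Skorokhod embedding for every path of potentials:\\ the closure of the Chacon-Walsh class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

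\begin{abstract}
Cox and Hobson constructed a Skorokhod embedding from a path of potentials traced out by two moving tangents. We show that every continuous increasing path of potentials, from any integrable starting law, determines a uniformly integrable embedding with no external randomisation. These embeddings are exactly the limits of Chacon-Walsh stopping times. They form a compact class, which contains the embeddings of Root and Bass as well as those of Az\'ema-Yor, Vallois and Cox-Hobson. The stopping time depends on the path with a logarithmic modulus of continuity, whose exact order we find for paths of finite length.
\end{abstract}

\section{Introduction}
With a random starting point, the problem of \citet{Skorokhod} reads as follows:
\begin{quote}
Let $B$ be a Brownian motion with $B_0\sim\mu_0$, and let $\mu$ be an integrable law which dominates $\mu_0$ in convex order. Find a stopping time $T$ of the filtration of $B$ such that $B_T\sim\mu$ and $B_{t\wedge T}$ is uniformly integrable.
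\end{quote}
The known solutions are surveyed by \citet{Obloj}. That of \citet{CW} runs $B$ out of one interval after another. Each step replaces a piece of the potential $x\mapsto\E|B_\sigma-x|$ by a chord, and the chords are chosen so that the potential climbs to $c(x)=\int|x-y|\,\mu(dy)$.

The subject of this paper is what happens when the steps become infinitesimal. If a single tangent rolls along $c$, the result is the embedding of \citet{AY}; see \citet{Meilijson}. \citet{CH} start from $B_0=0$ and use two tangents, whose point of intersection follows a curve. They prove that this gives a uniformly integrable embedding
\begin{equation}\label{eqn:CH}
T=\inf\{t\ge0: B_t\notin(\beta(L_t),\alpha(L_t))\},\qquad X_t=B_t-G(L_t).
\end{equation}
Here $L$ is the symmetric local time of $X$ at zero, and the curve determines the $1$-Lipschitz function $G$, the decreasing function $\alpha$ and the increasing function $\beta$. The choice $G\equiv0$ is an embedding of \citet{Vallois}.

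We remove all restrictions on the way in which the potential climbs. Let $(c_s)_{0\le s\le1}$ be \emph{any} continuous increasing path of potentials leading from $\mu_0$ to $\mu$. We prove that Chacon-Walsh stopping times which follow this path more and more closely converge \emph{in probability}, and that the limit does not depend on the chords used. The limit is a uniformly integrable embedding in the filtration of $B$, and all the intermediate laws are embedded on the way. Every limit of Chacon-Walsh stopping times with potentials tending uniformly to $c$ arises like this, so the class cannot be enlarged within their framework. For a general path the stopping time is given as a limit, and not by a closed formula such as \eqref{eqn:CH}.

The convergence is quantitative. If two paths are within $\eps$ of each other, the local times of $B$ at the two stopping times differ in $L^1$ by $O((\log1/\eps)^{-1/2})$. For paths of bounded length the bound is $O((\log1/\eps)^{-1})$, and this order is attained already within the class \eqref{eqn:CH}. For paths of unrestricted length we have not determined the best exponent, which therefore lies between $1/2$ and $1$.

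Several other works extend or connect the classical solutions. \citet{Cox} carries the Chacon-Walsh method, and particular limits of it, over to general starting laws. \citet{BCH} derive many solutions from optimality, and \citet{BH} characterise barrier solutions and interpolate between them. \citet{DGPR}, following \citet{Bass}, obtain an embedding from the straight path $(1-s)\mu_0+s\mu$ when the laws have positive continuous densities. Closest to us in generality is \citet{Lowther}. He attaches to each continuous path a canonical martingale law, and proves that this law depends continuously on the path. A statement about laws does not, however, produce stopping times of $B$. The theorem of \citet{Monroe} embeds a martingale only after the filtration has been enlarged, and the compactness theorem of \citet{BC} yields only randomised limits; see \citet{VW} for natural embeddings in which the extra randomness cannot be removed. The point of our theorem is that no randomness is created in a Chacon-Walsh limit.

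Section~\ref{sec:con} sets up the approximations, and uses time reversal to express the discrepancy between two of them through a martingale. Section~\ref{sec:ver} estimates this martingale and proves the main result, Theorem~\ref{thm:main}, and its converse, Theorem~\ref{thm:converse}. In Section~\ref{sec:ex} we identify the classical embeddings and show that the logarithmic rate is attained.

\section{The Construction}\label{sec:con}

Throughout, $B_0$ has an integrable law $\mu_0$, and $(\Fc_t)$ is the usual augmentation of the natural filtration of $B$. Local times are normalised so that $|B_t-x|-\ell^x_t$ is a martingale. A finite stopping time $T$ is called UI if $B_{t\wedge T}$ is uniformly integrable. Monotonicity is meant in the weak sense, $\|\cdot\|$ is the supremum norm, and $C$ is an absolute constant which may change from line to line.

The \emph{potential} of an integrable law $m$ is $u(x)=\int|x-y|\,m(dy)$, and we write $m_u=\frac12u''$ for the law with potential $u$. The potential of $\mu_0$ is $c_0$. We also need the energy and the convex conjugate,
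\[
e(u)=\int u\,dm_u,\qquad u^*(p)=\sup_y\,\{py-u(y)\}.
\]

\begin{prop}\label{prop:pot}
Potentials have the following properties.
\begin{enumerate}
\item[(i)] They are convex and $1$-Lipschitz. We have $u\le v$ if and only if $m_v$ dominates $m_u$ in convex order. In that case $v-u$ vanishes at infinity, and every convex function between $u$ and $v$ is a potential.
\item[(ii)] If $T$ is UI, the potential of $B_T$ is $c_0(x)+\E\ell^x_T$.
\item[(iii)] If $\phi=v-u\ge0$, then
$e(v)-e(u)=\int\phi\,d(m_u+m_v)\ge\frac12\int\phi'(y)^2\,dy$.
\item[(iv)] For every $x$ we have $0\le e(u)\le2u(x)$. Moreover $e(u)=-\int_{-1}^1u^*(p)\,dp$.
\end{enumerate}
\end{prop}
\begin{proof}
Parts (i) and (ii) are standard. For (iii), use $\int u\,dm_v=\int v\,dm_u$ and $\int(\phi')^2=2\int\phi\,d(m_u-m_v)$. The bound in (iv) is the triangle inequality. If $q(p)$ is the $(1+p)/2$-quantile of $m_u$, then $u^*(p)=pq(p)-u(q(p))$. Integrating over $(-1,1)$, we have $\int u(q(p))\,dp=2e(u)$ and $\int pq(p)\,dp=\frac14\iint|q(p)-q(p')|\,dp\,dp'=e(u)$.
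\end{proof}

\begin{definition}
A \emph{chain} is the range $\Uc$ of an increasing, $\|\cdot\|$-continuous path of potentials $(c_s)_{0\le s\le1}$ starting at $c_0$. Its \emph{length} is the supremum of $\sum_k\|c_{s_k}-c_{s_{k-1}}\|$ over partitions of $[0,1]$.

A \emph{scheme} is a finite sequence $I_1,\dots,I_n$ of bounded open sets, possibly empty. Its stopping times and potentials are given by $\sigma_0=0$ and
\[
\sigma_i=\inf\{t\ge\sigma_{i-1}:B_t\notin I_i\},\qquad u_i(x)=\E|B_{\sigma_i}-x|.
\]
Its \emph{trace} is the set $\{u_0,\dots,u_n\}$. Traces and chains are compared in the Hausdorff distance $d$ associated with $\|\cdot\|$.
\end{definition}

By Dini's theorem, pointwise continuity of the path is enough. Any potential $c\ge c_0$ is the end of a chain, for example of the segment from $c_0$ to $c$. In a scheme each $\sigma_i$ is UI. The function $u_i$ equals $u_{i-1}$ off $I_i$ and is affine on the closure of each component of $I_i$. A second scheme will always have sets $J_j$, stopping times $\tau_j$ and potentials $v_j$.

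\begin{lemma}\label{lem:approx}
For every chain $\Uc$ and $\eps>0$ there is a scheme, consisting of intervals, whose trace is within $\eps$ of $\Uc$.
\end{lemma}
\begin{proof}
If $g$ is affine with slope in $(-1,1)$, then $I_i=\{g>u_{i-1}\}$ is a bounded interval, and this choice gives $u_i=u_{i-1}\vee g$. Take a partition with $\|c_{s_k}-c_{s_{k-1}}\|\le\eps/2$. Each $c_{s_k}$ is the supremum of countably many such $g$. By Dini's theorem the maximum of $c_0$ and finitely many of them is at least $c_{s_k}-\eps/2$. Apply these finite families in order of $k$. While the $k$th family is in use, the potentials lie between $c_{s_{k-1}}-\eps/2$ and $c_{s_k}$, and so within $\eps$ of $c_s$ for all $s\in[s_{k-1},s_k]$.
\end{proof}

The embedding attached to $\Uc$ will be the limit of such schemes. To compare two of them we first put them in step.

\begin{lemma}\label{lem:match}
Suppose that two traces are within $\eps$ of each other and that $\|u_i-v_j\|\le\eps$. Truncate the schemes after steps $i$ and $j$. Then empty sets can be inserted so that they have the same number of steps and $\|u_k-v_k\|\le\eps$ for all $k$.
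\end{lemma}
\begin{proof}
Call $(i,j)$ close if $\|u_i-v_j\|\le\eps$. It suffices to show that for a close pair other than $(0,0)$, one of $(i-1,j)$, $(i,j-1)$, $(i-1,j-1)$ is close. This is clear if $i=0$ or $j=0$. Otherwise suppose that the first two are not close. As $u_{i-1}\le v_j+\eps$, we must have $v_j-u_{i-1}>\eps$ somewhere. Any member of the second trace within $\eps$ of $u_{i-1}$ therefore has index below $j$, and so $u_{i-1}\le v_{j-1}+\eps$. By symmetry $v_{j-1}\le u_{i-1}+\eps$.
\end{proof}

Next we run the schemes backwards. Under $\Pr_x$ let $Y$ be a Brownian motion started at $x$. Let $\hat\sigma_i$ be the time it takes to leave $I_i,I_{i-1},\dots,I_1$ in succession, and define $\hat\tau_j$ likewise. The following identity is a two-scheme analogue of the time-reversal identities known for Root's embedding; see \citet{COT}.

\begin{lemma}\label{lem:rev}
For all $i,j$ and $x$, we have $\E|B_{\sigma_i\wedge\tau_j}-x|=\E_x\,c_0(Y_{\hat\sigma_i\wedge\hat\tau_j})$.
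\end{lemma}
\begin{proof}
Both sides equal $c_0(x)$ if $i=0$ or $j=0$. We use induction on $i+j$. If $x\notin I_i$, neither side changes when $i$ is replaced by $i-1$: on the left because $\ell^x$ is constant on $[\sigma_{i-1},\sigma_i]$, and on the right because $\hat\sigma_i=\hat\sigma_{i-1}$. The case $x\notin J_j$ is the same, so the two sides agree off $I_i\cap J_j$.

On the closure of each component of $I_i\cap J_j$ both sides are affine. For the left side this holds because $B_{\sigma_i\wedge\tau_j}\notin I_i\cap J_j$, and for the right side by the strong Markov property at the exit time from $I_i\cap J_j$.
\end{proof}

Suppose now that both schemes have $n$ steps, and put $\rho=\hat\sigma_n\wedge\hat\tau_n$. Let $S_t$ be the number of the exits from $I_n,\dots,I_1$ which $Y$ has still to make at time $t$, and define $\tilde S_t$ in the same way for the second scheme. These processes are decreasing and right-continuous. While $S_t=i\ge1$, the path stays in one component of $I_i$, where $u_i$ is affine, and at the exit point $u_i=u_{i-1}$. Thus $u_{S_t}(Y_t)=u_n(x)+\int_0^tu_{S_r}'(Y_r)\,dY_r$ for $t\le\rho$, and
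\begin{equation}\label{eqn:D}
D_t=u_{S_t}(Y_t)-v_{\tilde S_t}(Y_t),\quad\text{stopped at }\rho,
\end{equation}
is a bounded continuous martingale. At time $\rho$ one of its two terms equals $c_0(Y_\rho)$, and the other is at least as large. By Lemma~\ref{lem:rev} and Proposition~\ref{prop:pot}(ii),
\begin{equation}\label{eqn:dual}
\E_x|D_\rho|=u_n(x)+v_n(x)-2\,\E|B_{\sigma_n\wedge\tau_n}-x|=\E|\ell^x_{\sigma_n}-\ell^x_{\tau_n}|.
\end{equation}

\section{The verification}\label{sec:ver}

We must show that $D$, which starts near zero, stays near zero. The first lemma reduces this to a bound on the sum of the heights of its excursions. It is a quantitative relative of the local time argument for pathwise uniqueness of \citet{LeGall}.

Let $D$ be any bounded continuous martingale which is constant after a finite time, and let $\eta>0$ satisfy $|D_0|\le\eta$. Take the maximum of $D$ on each component of $\{t:D_t>-2\eta\}$, and let $\Hc_\eta$ be the sum of those maxima which are at least $2\eta$.

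\begin{lemma}\label{lem:heights}
{\rm(i)} If $\E\Hc_\eta\le M$ and $M\ge2\eta$, then $\E|D_\infty|\le CM/\log(M/\eta)$.

{\rm(ii)} If $V_0=0$ and $-\eta-V_t^-\le D_t\le\eta+V_t^+$ for all $t$, then $\Hc_\eta$ is at most twice the total variation of $V$.
\end{lemma}
\begin{proof}
(i) Put $\lambda=\E D_\infty^+$ and fix $y\ge2\eta$. Buy one unit of $D$ when it reaches $y$, sell when it next reaches $-2\eta$, and repeat. With $N_y$ the number of purchases, the gain is at least $(D_\infty-y)^+-(y+2\eta)N_y$. It has mean zero, so $2y\,\E N_y\ge\lambda-y$. Since $N_y$ counts the components with maximum at least $y$, we have $\int_{2\eta}^\infty N_y\,dy\le\Hc_\eta$. If $\lambda>4\eta$, it follows that
\[
M\ge\int_{2\eta}^{\lambda/2}\frac{\lambda}{4y}\,dy=\frac\lambda4\log\frac{\lambda}{4\eta}.
\]
So either $\lambda\le4\sqrt{\eta M}$ or $\lambda\le8M/\log(M/\eta)$, and the first bound implies the second. Finally, $\E|D_\infty|\le2\lambda+\eta$.

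(ii) At the left end of a component, $V\le0$. At a maximum of height $h\ge2\eta$, we have $V\ge h-\eta\ge h/2$.
\end{proof}

Part (ii) is enough for chains of finite length. In general the length is infinite, and we use the energy instead, by means of the next two lemmas.

\begin{lemma}\label{lem:slopes}
Let $u\le v$ be potentials and $\eps\ge0$. There is a function $h\ge0$ with
\[
\int h(y)\,dy=16\,\bigl(e(v)-e(u)+4\eps\bigr)
\]
such that $(f'-g')^2\le h$ almost everywhere, for all potentials $f,g$ between $u-\eps$ and $v+\eps$.
\end{lemma}
\begin{proof}
For $|p|<1$ let $t_p$ be the tangent to $v+\eps$ with slope $p$, and put
\[
h(y)=8\int_{-1}^1|u'(y)-p|\,\indic{u(y)-\eps\le t_p(y)}\,dp.
\]
Fix $y$ at which $u,f,g$ are differentiable. The lines through $(y,u(y)-\eps)$ with slopes $u'(y)$ and $f'(y)$ both lie below $v+\eps$. Hence so does the line through this point with any intermediate slope $p$, and for such $p$ the indicator equals one. This gives $(f'(y)-u'(y))^2\le h(y)/4$. The same holds for $g$, so $(f'-g')^2\le h$.

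The convex function $u-\eps-t_p$ has minimum $-(u^*(p)-v^*(p)+2\eps)$. Its total variation on the interval where it is non-positive is twice the modulus of this minimum. Hence $\int h=16\int_{-1}^1(u^*-v^*+2\eps)\,dp$, and Proposition~\ref{prop:pot}(iv) applies.
\end{proof}

\begin{lemma}\label{lem:occ}
Let $\xi\le\xi'$ be stopping times of $Y$, with $Y$ bounded up to $\xi'$. Let $u,v$ be the potentials of $Y_\xi,Y_{\xi'}$, and put $\Ec=e(v)-e(u)$. Then for every Borel function $h\ge0$,
\[
\E\Bigl(\int_\xi^{\xi'}h(Y_t)\,dt\Bigr)^{1/2}\le C\Bigl(\Ec\int h(y)\,dy\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
The bounded function $\phi=v-u$ is the expected occupation density of $Y$ on $[\xi,\xi']$. In particular no time is spent in $\{\phi=0\}$. With $\bar\phi=\max_{\xi\le t\le\xi'}\phi(Y_t)$ we have
\[
\int_\xi^{\xi'}h(Y_t)\,dt\le\bar\phi\int_\xi^{\xi'}\frac{h(Y_t)}{\phi(Y_t)}\indic{\phi(Y_t)>0}\,dt,
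\]
and the last integral has mean at most $\int h$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eqn:occ}
\E\Bigl(\int_\xi^{\xi'}h(Y_t)\,dt\Bigr)^{1/2}\le\Bigl(\E\bar\phi\int h\Bigr)^{1/2}.
\end{equation}
It remains to prove that $\E\bar\phi\le C\Ec$. Writing $\ell$ here for the local times of $Y$, the It\^o-Tanaka formula gives, for $\xi\le t\le\xi'$,
\[
\phi(Y_t)\le\phi(Y_\xi)+\int(\ell^y_{\xi'}-\ell^y_\xi)\,m_v(dy)+\int_\xi^t\phi'(Y_r)\,dY_r.
\]
The first two terms on the right have total mean $\int\phi\,d(m_u+m_v)=\Ec$. To the third apply the Burkholder-Davis-Gundy inequality, and then \eqref{eqn:occ} with $h=(\phi')^2$, whose integral is at most $2\Ec$. The result is $\E\bar\phi\le\Ec+C(\Ec\,\E\bar\phi)^{1/2}$, which gives the claim.
\end{proof}

\begin{prop}\label{prop:est}
Let two schemes with $n$ steps satisfy $\|u_i-v_i\|\le\eps$ for all $i$, and let $x\in\R$.
\begin{enumerate}
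\item[(a)] If $K\ge\max\{u_n(x),v_n(x),2\eps\}$, then
$\E|\ell^x_{\sigma_n}-\ell^x_{\tau_n}|\le CK/\sqrt{\log(K/\eps)}$.
\item[(b)] If there is a chain of length at most $\Lambda$, where $\Lambda\ge2\eps$, which passes within $\eps$ of every $u_i$, then
$\E|\ell^x_{\sigma_n}-\ell^x_{\tau_n}|\le C\Lambda/\log(\Lambda/\eps)$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eqn:dual} we have to bound $\E_x|D_\rho|$ for the martingale \eqref{eqn:D}. We drop the subscript $x$.

(b) Let $s_i$ be the least $s$ with $u_i\le c_s+\eps$. Then $s_i$ increases with $i$. Any $s$ with $\|u_i-c_s\|\le\eps$ is at least $s_i$, so $\|u_i-c_{s_i}\|\le\eps$. Let $a_i$ be the length of the chain up to $s_i$. Put $V_0=0$, and $V_t=a_{S_{t\wedge\rho}}-a_{\tilde S_{t\wedge\rho}}$ for $t>0$. The total variation of $V$ is at most $2\Lambda$, and Lemma~\ref{lem:heights} applies with $\eta=3\eps$ and $M=4\Lambda$.

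(a) By translation and scaling take $x=0$ and $K=1$. Then $|y|-1\le c_0(y)$ and $u_n(y),v_n(y)\le|y|+1$. Hence $|D|\le2$ and $\E|Y_\rho|\le\E c_0(Y_\rho)+1\le2$. We may assume that $\eps$ is small. Put
\[
R=\eps^{-1/3},\qquad\eta=5\eps^{1/3}.
\]
The probability that $|Y|$ reaches $R$ before $\rho$ is at most $2/R$. We replace $\rho$ by its minimum with this hitting time, which changes $\E|D_\rho|$ by at most $4/R$.

\emph{Step 1: stages.} Measure the progress of the two reversed schemes by
\[
A_t=e(u_n)-e(u_{S_t}),\qquad\tilde A_t=e(u_n)-e(u_{\tilde S_t}).
\]
These are increasing processes with values in $[0,2]$. A \emph{cell} is a half-open dyadic subinterval $Q$ of $[0,4)$ of length $|Q|\ge\eps$. Thus
\begin{equation}\label{eqn:cells}
\sum_Q|Q|\le C\log(1/\eps).
\end{equation}
The \emph{stage} of $Q$ is the set of $t<\rho$ for which $A_t$ is in the left half of $Q$ and $\tilde A_t$ is in the right half. It is the interval $[\xi_Q,\xi_Q')$, where
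\begin{align*}
\xi'_Q&=\rho\wedge\inf\{t:A_t\ge\md Q\text{ or }\tilde A_t\ge\sup Q\},\\
\xi_Q&=\xi'_Q\wedge\inf\{t:A_t\ge\inf Q\text{ and }\tilde A_t\ge\md Q\}.
\end{align*}

The stages occur in a deterministic order. Indeed, if $P$ is a cell with $\md P<\md Q$, then either $\md P\le\inf Q$ or $\sup P\le\md Q$. In both cases $\xi'_P\le\xi_Q$ whenever the stage of $Q$ is non-empty. List the times $\xi_Q,\xi'_Q$ in order of midpoints, and replace each by the maximum of the list so far. This leaves non-empty stages unchanged and empty stages empty, and produces an increasing sequence of stopping times bounded by $\rho$. Let $\Ec_Q$ be the energy increment of Lemma~\ref{lem:occ} for the pair $\xi_Q,\xi_Q'$. The energy increases along the sequence, so by Proposition~\ref{prop:pot}(iv),
\begin{equation}\label{eqn:energy}
\sum_Q\Ec_Q\le2\,\E|Y_\rho|\le4.
\end{equation}

\emph{Step 2: the excursions are covered by stages.} We claim that $D_t\le\eta$ at every $t<\rho$ which lies in no stage. At such a time $\tilde A_t-A_t<\eps$; otherwise the smallest dyadic interval containing both points would be a cell whose stage contains $t$. If $S_t\le\tilde S_t$, then $D_t\le\eps$. If not, Proposition~\ref{prop:pot}(iii) shows that $\phi=u_{S_t}-u_{\tilde S_t}\ge0$ satisfies $\int\phi\,dm\le\eps$ and $\int(\phi')^2\le2\eps$, where $m$ is the law with potential $u_{S_t}$. Since $m([-2,2])\ge1/2$, we have $\phi\le2\eps$ at some point of $[-2,2]$. Therefore $\phi\le2\eps+2\sqrt{\eps R}$ on $[-R,R]$, and $D_t\le\phi(Y_t)+\eps\le\eta$.

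During a stage $S_t>\tilde S_t$, so $D_t\ge-\eps$. Each stage therefore lies in a single component of $\{D>-2\eta\}$. In a component with maximum $z\ge2\eta$, the last ascent from $\eta$ before $z$ is first reached takes place within stages, and its size is at least $z/2$. Writing $\osc_QD$ for the oscillation of $D$ over the stage of $Q$, we obtain
\begin{equation}\label{eqn:cover}
\Hc_\eta\le2\sum_Q\osc_QD.
\end{equation}

\emph{Step 3: summation.} Fix $Q$, and let $i$ and $j$ be the least and greatest indices $k$ with $e(u_n)-e(u_k)\in Q$; if there are none, the stage is empty. During the stage, $u_{S_t}$ and $v_{\tilde S_t}$ both lie between $u_i-\eps$ and $u_j+\eps$. Lemma~\ref{lem:slopes} gives a deterministic function $h_Q$ with $\int h_Q\le80|Q|$ such that $d\langle D\rangle_t\le h_Q(Y_t)\,dt$ on the stage. By the Burkholder-Davis-Gundy inequality and Lemma~\ref{lem:occ},
\[
\E\osc_QD\le C(\Ec_Q|Q|)^{1/2}.
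\]
Now \eqref{eqn:cover}, the Cauchy-Schwarz inequality, \eqref{eqn:cells} and \eqref{eqn:energy} give $\E\Hc_\eta\le C\sqrt{\log(1/\eps)}$. Lemma~\ref{lem:heights}(i) yields $\E|D_\rho|\le C\sqrt{\log(1/\eps)}/\log(1/\eps)$, as required.
\end{proof}

We can now pass to the limit.

\begin{theorem}\label{thm:main}
For every chain $\Uc$ there are $(\Fc_t)$-stopping times $T^\Uc_u$, $u\in\Uc$, with the following properties. The first property determines them almost surely.
\begin{enumerate}
\item[(i)] Take any sequence of schemes whose traces converge to $\Uc$, and from the $m$th scheme a stopping time $\sigma^m$ with potential $u^m$. If $\|u^m-u\|\to0$, then $\sigma^m\to T^\Uc_u$ in probability.
\item[(ii)] $T^\Uc_u$ is a UI embedding of $m_u$. If $u\le v$, then $T^\Uc_u\le T^\Uc_v$ almost surely.
\item[(iii)] Let $\Vc$ be a chain with $d(\Uc,\Vc)\le\eps$, and let $u\in\Uc$ and $v\in\Vc$ satisfy $\|u-v\|\le\eps$. Write $T=T^\Uc_u$ and $T'=T^\Vc_v$. For $x\in\R$ and $K\ge\max\{u(x),v(x),2\eps\}$,
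\begin{equation}\label{eqn:gen}
\E|\ell^x_T-\ell^x_{T'}|\le\frac{CK}{\sqrt{\log(K/\eps)}}.
\end{equation}
If $\Uc$ has length at most $\Lambda$, where $\Lambda\ge2\eps$, then
\begin{equation}\label{eqn:rect}
\sup_x\E|\ell^x_T-\ell^x_{T'}|\le\frac{C\Lambda}{\log(\Lambda/\eps)}.
\end{equation}
In particular the map $(\Uc,u)\mapsto T^\Uc_u$ is continuous in probability on the set of all such pairs.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\Phi_t=\int_0^te^{-|B_r|}dr=\int\ell^x_te^{-|x|}dx$. By recurrence, $\Phi$ is almost surely a homeomorphism of $[0,\infty)$. For any two stopping times,
\begin{equation}\label{eqn:Phi}
\E|\Phi_\sigma-\Phi_\tau|=\int\E|\ell^x_\sigma-\ell^x_\tau|\,e^{-|x|}\,dx.
\end{equation}

Sequences as in (i) exist by Lemma~\ref{lem:approx}. For such a sequence, Lemma~\ref{lem:match} and Proposition~\ref{prop:est}(a) show that $\E|\ell^x_{\sigma^m}-\ell^x_{\sigma^k}|\to0$ for each $x$ as $m,k\to\infty$. These quantities are bounded by $2\sup_m\|u^m-c_0\|$. By \eqref{eqn:Phi}, $\Phi_{\sigma^m}$ is Cauchy in $L^1$. So $\sigma^m$ converges in probability to a finite limit $T$, which is a stopping time because the filtration satisfies the usual conditions. Interleaving two sequences shows that $T$ depends only on $(\Uc,u)$. This proves (i).

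Next, $B_{\sigma^m}\to B_T$ in probability, and the convergence of the potentials gives $B_T\sim m_u$. Since $\E|B_{\sigma^m}|=u^m(0)\to u(0)=\E|B_T|$, the convergence holds in $L^1$. Passing to the limit in $B_{t\wedge\sigma^m}=\E[B_{\sigma^m}|\Fc_t]$ shows that $T$ is UI. If $u\le v$ and $u\ne v$, approximate both along the same schemes. The index used for $u$ is eventually the smaller one, and (ii) follows.

For (iii), approximate $(\Uc,u)$ and $(\Vc,v)$ by schemes. Eventually Lemma~\ref{lem:match} and Proposition~\ref{prop:est} apply with $2\eps,2K,2\Lambda$ in place of $\eps,K,\Lambda$, and Fatou's lemma gives the two bounds. Continuity follows from \eqref{eqn:gen} and \eqref{eqn:Phi}.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $c\ge c_0$ be a potential, and let $\mathcal T(c)$ be the set of all $T^\Uc_c$, where $\Uc$ is a chain ending at $c$. Consider any sequence of schemes whose final potentials converge uniformly to $c$. Along a subsequence, their final stopping times converge in probability to a member of $\mathcal T(c)$. Every member arises in this way, and $\mathcal T(c)$ is compact for convergence in probability.
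\end{theorem}
\begin{proof}
In the $m$th scheme replace each set $I$ by the increasing sequence of sets $\{y:\dist(y,I^c)>k/m\}$, $k=k_0,\dots,1,0$, the first of which is empty. The final stopping time is unchanged. Each step now begins within $1/m$ of the complement of its set, so its expected absolute displacement is at most $2/m$. Consecutive potentials therefore differ by at most $2/m$.

For $u$ in any of the traces, $u-c_0$ is $2$-Lipschitz, and these functions vanish at infinity uniformly. They lie in a compact set by the Arzel\`a-Ascoli theorem. Hence a subsequence of the traces converges to a compact set $\Uc$. This is a totally ordered set of potentials with extreme members $c_0$ and $c$. The map $u\mapsto\int(u-c_0)e^{-|x|}dx$ is continuous and strictly increasing on $\Uc$. Its image is an interval, because the gaps in the traces tend to zero. Its inverse exhibits $\Uc$ as a chain, and Theorem~\ref{thm:main}(i) gives the first assertion.

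The second assertion follows from Lemma~\ref{lem:approx} and Theorem~\ref{thm:main}(i). For compactness, approximate the $m$th term of a sequence in $\mathcal T(c)$ by a scheme to within $1/m$, both in final potential and in a metric for convergence in probability, and apply the first assertion.
\end{proof}

\section{Examples}\label{sec:ex}

The embeddings of \citet{CW} and \citet{Dubins} are increasing limits of stopping times of schemes, so they belong to $\mathcal T(c)$ by Theorem~\ref{thm:converse}. Our other examples are identified through the following criterion.

\begin{definition}
A \emph{clock} is a continuous increasing adapted process $A$, with $A_0=0$ and $A_\infty=\infty$, which satisfies two conditions.
\begin{enumerate}
\item[(a)] For each $l\ge0$, almost surely $A$ is not equal to $l$ on an interval of positive length.
\item[(b)] $A$ is the limit, locally uniformly in probability, of processes $A^m$ of the following form. There are open sets $O_i$, with successive exit times $0=\zeta_0\le\zeta_1\le\cdots\to\infty$, and numbers $0=l_0<l_1<\cdots\to\infty$, all depending on $m$, such that $A^m=l_i$ on $[\zeta_i,\zeta_{i+1})$.
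\end{enumerate}
\end{definition}

\begin{prop}\label{prop:barrier}
Let $A$ be a clock and $(F_l)_{l\ge0}$ an increasing family of closed sets. Suppose that $T=\inf\{t\ge0:B_t\in F_{A_t}\}$ is UI. For $l\in[0,\infty]$ put $\theta_l=\inf\{t:A_t\ge l\}$ and $T_l=T\wedge\theta_l$. Then the potentials $c_l$ of $B_{T_l}$ form a chain $\Uc$, and $T_l=T^\Uc_{c_l}$.
\end{prop}
\begin{proof}
By (a) and uniform integrability, $l\mapsto B_{T_l}$ is continuous in $L^1$ on $[0,\infty]$. So $\Uc$ is a chain. Let $H$ be the exit time from $(-R,R)$. Adding $\{|y|\ge R\}$ to every $F_l$ replaces $T$ by $T\wedge H$. This lowers $c_l(x)$ by at most $\E(\ell^x_T-\ell^x_{T\wedge H})\le\E|B_T-B_{T\wedge H}|$, which tends to zero as $R\to\infty$. By Theorem~\ref{thm:main}(iii) we may therefore assume that $F_0\supset\{|y|\ge R\}$.

For real $\delta$ let $T(\delta)=\inf\{t:B_t\in F_{(A_t+\delta)^+}\}$. This is decreasing in $\delta$, and we claim that it is almost surely continuous at $\delta=0$. Let $T^*=\lim_{\delta\downarrow0}T(\delta)$, $y=B_{T^*}$ and $a=A_{T^*}$. Then $y\in F_l$ for all $l>a$. By the strong Markov property, $B$ covers a neighbourhood of $y$ during every interval $(T^*,T^*+h)$.

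If $A_t>a$ for all $t>T^*$, a return to $y$ shows that $T(-\delta)\le T^*+h$ for small $\delta>0$. Otherwise $A$ is flat at level $a$. By (a), $a$ then avoids the deterministic countable set made up of $0$ and the discontinuities of the functions $l\mapsto\dist(q,F_l)$, $q\in\mathbb Q$. So $\dist(y,F_{a-\delta})\to0$, and again $T(-\delta)\le T^*+h$ for small $\delta>0$. This proves the claim.

It follows from (b) that $T^m=\inf\{t:B_t\in F_{A^m_t}\}$ tends to $T$ in probability. Let $i(l)$ be the first index with $l_i\ge l\wedge m$, and consider the scheme $I_i=O_i\setminus F_{l_{i-1}}$, $i\le i(\infty)$. By induction its stopping times are $\sigma_i=\zeta_i\wedge T^m$. Hence $\sigma_{i(l)}\to T_l$ in probability for each $l\in[0,\infty]$. The stopped positions are bounded by $|B_0|\vee R$, so $\|u_{i(l)}-c_l\|\to0$. By monotonicity and the continuity of $l\mapsto c_l$, the traces converge to $\Uc$, and Theorem~\ref{thm:main}(i) applies.
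\end{proof}

\begin{remark}[Cox-Hobson, Az\'ema-Yor and Vallois]\label{rem:CH}
Let $B_0=0$ and let $G$ be $1$-Lipschitz on $[0,\infty)$ with $G(0)=0$. The equation in \eqref{eqn:CH} has a unique strong solution \citep{BBKM,CH}. We check that $L$ is a clock. By Tanaka's formula $N=L-|X|$ is a Brownian motion, and by Skorokhod's lemma $L$ is its running maximum. This gives (a), and $L_\infty=\infty$.

Choose $G_m$ with $G_m(0)=0$ and $\|G_m-G\|\le1/m$, made of pieces of slope $\pm1$ and length at most $1/m$. Denote the corresponding processes by $L^m$ and $N^m$. On a piece of slope $1$, $G_m(L^m)$ is the running maximum of $B$ since the piece began, and on a piece of slope $-1$ it is the running minimum. The pieces are thus completed at successive exit times from half-lines.

The function $l\mapsto|y-G(l)|-l$ is decreasing and $2$-Lipschitz. So Lemma~\ref{lem:heights} applies to $D=N^m-N$, stopped when $L\vee L^m$ reaches a fixed level, with $V=2(L^m-L)$ and $\eta=1/m$. By Doob's inequality $\sup|L^m-L|\le\sup|D|\to0$ in probability up to that time. This proves (b).

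Now take $F_l=\R\setminus(\beta(l),\alpha(l))$, with $F_l=\R$ and $G$ constant once the curve has ended. Proposition~\ref{prop:barrier} shows that the stopping time \eqref{eqn:CH} is $T^\Uc_c$, where $\Uc$ is the chain of potentials of the $B_{T_l}$. Here $c_l$ equals $c$ on $F_l$, and on $(\beta(l),\alpha(l))$ it consists of two line segments meeting above $G(l)$, as in the picture of Cox and Hobson. For $l<l'<\infty$ we have $X_{T_l}=0$ on $\{T_l<T\}$, so
\begin{equation}\label{eqn:length}
\|c_{l'}-c_l\|\le\E\bigl[|X_{T_{l'}}|;T_l<T\bigr]+\E(L_{T_{l'}}-L_{T_l})\le2\,\E(L_{T_{l'}}-L_{T_l}).
\end{equation}
The chain therefore has length at most $2\,\E L_T$.
\end{remark}

\begin{remark}[Root and Bass]
Let $a(l,y)$ be Lipschitz, bounded, and bounded below by a positive constant. Then the solution of $A_t=\int_0^ta(A_r,B_r)\,dr$ is a clock. Only (b) needs proof. Put $\delta=1/m$ and $l_i=i\delta^2$, and group the steps into blocks of $m$. In the block beginning at level $l$ take
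\[
O_i=\Bigl\{y:\int_0^y\sqrt{a(l,z)}\,dz\notin\delta(i+2\mathbb Z)\Bigr\}.
\]
Except for the first in a block, a step starting at $y$ has its two exit points at distances $\delta\,a(l,y)^{-1/2}(1+O(\delta))$. The integral of $a(A^m_r,B_r)$ over such a step thus has conditional mean $\delta^2+O(\delta^3)$. For every step its conditional second moment is $O(\delta^4)$. By Doob's inequality, $A^m_t-\int_0^ta(A^m_r,B_r)\,dr\to0$ locally uniformly in probability, and Gronwall's lemma gives (b).

With $a\equiv1$, Proposition~\ref{prop:barrier} covers every UI hitting time of a barrier in the sense of \citet{Root}.

\citet{Bass} takes $B_0=0$ and a non-degenerate centred law $\mu$ of finite variance. He chooses an increasing $g$ with $g(W_1)\sim\mu$, where $W$ is a standard Brownian motion, and sets $b(s,w)=\E g(w+W_{1-s})$. His UI embedding is the time at which $A$ reaches $1$, where $a(s,b(s,w))=(\partial_wb(s,w))^{-2}$. This $a$ is smooth and positive on $[0,1)\times J$, where $J$ is the interior of the convex hull of the support of $\mu$, and $B$ stays in $J$ before that time. Stop instead when $(A,B)$ reaches the edge of one of an exhausting sequence of compact rectangles in $[0,1)\times J$. Proposition~\ref{prop:barrier} applies after $a$ is modified outside the rectangle. The chains converge as in the first paragraph of its proof. By Theorem~\ref{thm:main}(iii), Bass's embedding belongs to $\mathcal T(c)$.
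\end{remark}

Our last result shows that \eqref{eqn:rect} cannot be improved, so that in particular no H\"older estimate holds. The example compares a constant skew with its zigzag approximation. A logarithmic lower bound for a different approximation of skew diffusions, the Euler scheme, appears in \citet{Euler}.

\begin{theorem}\label{thm:sharp}
Let $B_0=0$. There is $\kappa>0$ with the following property. For all small $\eps$ there are chains $\Uc,\Vc$ of length at most $2$, whose laws are carried by $[-2,2]$, and members $u\in\Uc$ and $v\in\Vc$, such that $d(\Uc,\Vc)\le\eps$, $\|u-v\|\le\eps$ and
\[
\sup_x\E\bigl|\ell^x_{T^\Uc_u}-\ell^x_{T^\Vc_v}\bigr|\ge\frac{\kappa}{\log(1/\eps)}.
\]
\end{theorem}
\begin{proof}
Let $G(l)=l/2$, and fix a small $\delta>0$. Let $\tilde G$ start at zero, with slope $1$ on the first three quarters of each interval $[k\delta,(k+1)\delta]$ and slope $-1$ on the last quarter. Then $\|G-\tilde G\|\le\delta$, and both functions map $[0,1]$ into $[0,1]$. We mark the objects belonging to $\tilde G$ with a tilde. Let $H$ be the exit time from $(-2,2)$, let $\theta_l$ be the time at which $L$ reaches $l$, and put $T_l=H\wedge\theta_l$ for $l\le1$. By Proposition~\ref{prop:barrier} and \eqref{eqn:length}, the $T_l$ and the $\tilde T_l$ are the stopping times of two chains of length at most $2$.

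The law of $B_{T_l}$ is centred and is carried by $\{-2,G(l),2\}$. An excursion of $X$ is positive with probability $(1-G')/2$ \citep{CH}, so the mass at $G(l)$ is
\begin{align*}
\Pr(\theta_l<H)&=\exp\Bigl\{-\int_0^l\Bigl(\frac{1-G'}{2(2-G)}+\frac{1+G'}{2(2+G)}\Bigr)\Bigr\}\\
&=\frac{2}{\sqrt{4-G(l)^2}}\exp\Bigl\{-\int_0^l\frac{2\,dr}{4-G(r)^2}\Bigr\}.
\end{align*}
The same formula holds for $\tilde G$. As the last expression involves no derivative, $\|c_l-\tilde c_l\|\le C\delta$ for all $l\le1$. It also shows that $\Pr(\theta_1<H)\ge1/2$.

Put $\rho=T_1\wedge\tilde T_1$, $Z=L-\tilde L$ and $\Delta=G(L)-\tilde G(\tilde L)=\tilde X-X$, so that $|\Delta-Z/2|\le\delta$. The process $D=|X|-|\tilde X|-Z$ is a martingale, and $|D|\le\frac32|Z|+\delta$. We have $D=-|\Delta|-Z$ on the support of $dL$, and $D=|\Delta|-Z$ on the support of $d\tilde L$. Hence
\[
-D\,dZ=|\Delta|\,(dL+d\tilde L)+Z\,dZ.
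\]
Let $\chi(z)=\operatorname{sgn}(z)\log(1+|z|/\delta)$, and integrate $-D\chi(Z)$ by parts. Since $\int_0^zw\chi'(w)\,dw\ge0$ and $|Z_\rho|\le1$, we get
\begin{equation}\label{eqn:lower}
\E\int_0^\rho\frac{|\Delta|}{\delta+|Z|}\,d\tilde L\le\Bigl(\frac32\,\E|Z_\rho|+\delta\Bigr)\log(1+1/\delta).
\end{equation}

As $\delta+|Z|\le3\delta+2|\Delta|$, the integrand is at least $1/50$ when $|\Delta|\ge\delta/16$. While $\tilde L$ crosses a piece of slope $-1$, which has length $\delta/4$, we have $d\Delta\ge d\tilde L$. So $|\Delta|\ge\delta/16$ on at least half of that piece. The left side of \eqref{eqn:lower} is therefore at least $(\E\tilde L_\rho-\delta)/400$. On $\{\theta_1<H\}$ we have $L_\rho\vee\tilde L_\rho=1$, so $\E\tilde L_\rho\ge1/2-\E|Z_\rho|$. For small $\delta$ it follows that
\[
\E|Z_\rho|\ge\frac{1}{C\log(1/\delta)}.
\]

Let $q_l$ be the probability that exactly one of $\theta_l,\tilde\theta_l$ precedes $H$. Then $\E[|Z_\rho|;\rho=H]\le\int_0^1q_l\,dl$. On $\{\rho=\theta_1<H\}$ put $\pi=\Pr(H<\tilde\theta_1|\Fc_\rho)$. Optional stopping of $|\tilde X|-\tilde L$ gives
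\[
(1-\pi)|Z_\rho|\le\E[\tilde L_{\tilde T_1}-\tilde L_\rho|\Fc_\rho]\le\E\bigl[|\tilde X_{\tilde T_1}|\,\big|\,\Fc_\rho\bigr]\le3\pi,
\]
so $|Z_\rho|\le4\pi$. The case $\rho=\tilde\theta_1<H$ is symmetric, and thus $\E[|Z_\rho|;\rho<H]\le4q_1$. Consequently $q_l\ge\frac15\E|Z_\rho|$ for some $l\le1$.

On the event defining $q_l$, we have $|B_{T_l}-B_{\tilde T_l}|\ge1$. Hence
\[
\int_{-2}^2\E|\ell^x_{T_l}-\ell^x_{\tilde T_l}|\,dx=\E|T_l-\tilde T_l|=\E(B_{T_l}-B_{\tilde T_l})^2\ge q_l.
\]
Take $u=c_l$, $v=\tilde c_l$, and $\delta$ a small fixed multiple of $\eps$.
\end{proof}

\end{document}
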